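# The Exact Strength of Unrestricted Recursion in Higher-Order Logic with Dependent Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the logical strength of illative higher-order logic with dependent types. Our system I_d extends Czajka's system I_s by dependent products, dependent sums and W-types. Its terms are untyped λ-terms, so programs, predicates and types may all be defined by arbitrary recursion. We prove that a sentence of higher-order logic is derivable in I_d if and only if its validity is provable in ZFC with separation and collection restricted to Σ₂ formulas. Adding k universes adds exactly k inaccessible cardinals. In particular ZFC proves the consistency of I_d, which answers a question of Czajka, and it cannot do so once a universe is added. We also answer his two questions about the conditional.

## 1 Introduction

We study a higher-order logic built on the untyped λ-calculus. In such a system, called *illative*, that a term is a proposition or a type is a fact to be derived. Every recursion equation has a solution, and one may reason about the solution without first proving termination. Czajka [5] proposed the illative system I_s as a logic for proof assistants. It descends from the systems of Church and Curry by way of [2, 6].

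A user of such a logic will want dependent types, and will want to know what assumptions they carry. Czajka conjectured that one inaccessible cardinal suffices to model them. He asked how far the types may be extended while keeping a consistency proof in ZFC, and whether dependent types lie within that limit [5, Sect. 6, Problem 3]. His thesis [7] proves the consistency of a system with dependent types and W-types, to our knowledge assuming an inaccessible cardinal.

We give an exact answer. Let I_d be extensional I_s with dependent products, dependent sums and W-types. Let ZFC₂ be ZFC with both schemata restricted to Σ₂ formulas. Then **I_d proves exactly the higher-order sentences that ZFC₂ proves to be valid**, and the same holds with k universes on one side and k inaccessible cardinals on the other.

Thus I_d is much stronger than the typed logic it contains. For example, it proves Borel determinacy. Yet every higher-order sentence it proves is valid provably in ZFC.

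Section 2 defines the systems and treats the conditional. Section 3 states the main theorem and outlines its proof. Section 4 proves the lower bound, and Sect. 5 discusses related work. The upper bound is proved in the appendices.

## 2 The Illative System

We first recall the extensional system eI_s of [5].

**Definition 2.1.** Terms are untyped λ-terms over the constants Is, Subtype, Fun, ∀, ∨, ⊥, ε, Eq, Cond, Type, Prop, together with constants for *basic inductive types*. Such a type ι has finitely many constructors cᵢ, whose arguments have type ι or an earlier basic inductive type. Each cᵢ has a test oᵢ and destructors dᵢ,ₗ. An example is Nat. We abbreviate:

```
t : α    ≡ Is t α             {x:α | φ} ≡ Subtype α (λx.φ)
α → β    ≡ Fun α β            ∀x:α.φ    ≡ ∀ α (λx.φ)
t = s    ≡ Eq t s             φ ⊃ ψ     ≡ ∀x:{y:Prop | φ}.ψ   (x, y new)
¬φ       ≡ φ ⊃ ⊥              ⊤         ≡ ¬⊥
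φ ∧ ψ    ≡ ¬(¬φ ∨ ¬ψ)         ∃x:α.φ    ≡ ¬∀x:α.¬φ
t =_α s  ≡ ∀p:α→Prop. pt ⊃ ps                       (Leibniz equality)
```

Judgements have the form Γ ⊢ φ, where φ is a term and Γ is a finite set of terms. We leave Γ implicit. A premise [Δ] φ stands for Γ, Δ ⊢ φ, and the variables declared in Δ must be fresh.

The axioms are the members of Γ and:

```
t = t        (λx.t)s = t[x/s]       Prop : Type      ι : Type
⊥ : Prop     ∀p:Prop. p ∨ ¬p        oᵢ(cᵢ t₁…tₙ)
¬oᵢ(cⱼ t₁…tₙ) for i ≠ j             dᵢ,ₗ(cᵢ t₁…tₙ) = tₗ
```

The rules are the usual introduction and elimination rules for ∨, the usual elimination rules for ∧ and ⊥, the symmetry and transitivity of =, its compatibility with application, and the following.

```
∀i   α:Type; [x:α] φ              ⟹ ∀x:α.φ
∀e   ∀x:α.φ; t:α                  ⟹ φ[x/t]
∀t   α:Type; [x:α] φ:Prop         ⟹ (∀x:α.φ):Prop
∃i   α:Type; t:α; φ[x/t]          ⟹ ∃x:α.φ
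∃e   ∃x:α.φ; [x:α, φ] ψ           ⟹ ψ
εi   ∃x:α.⊤                       ⟹ εα : α
pi   φ                            ⟹ φ:Prop
∨t   φ:Prop; ψ:Prop               ⟹ (φ∨ψ):Prop
⊃t2  (φ⊃ψ):Prop                   ⟹ φ:Prop
→i   α:Type; [x:α] t:β            ⟹ (λx.t) : α→β
→e   t : α→β; s:α                 ⟹ ts : β
→t   α:Type; β:Type               ⟹ (α→β):Type
si   {x:α|φ}:Type; t:α; (λx.φ)t   ⟹ t : {x:α|φ}
se   t : {x:α|φ}                  ⟹ t:α  and  φ[x/t]
st   α:Type; [x:α] φ:Prop         ⟹ {x:α|φ}:Type
eq   φ; φ = ψ                     ⟹ ψ
ξ    t = s  (x not free in Γ)     ⟹ (λx.t) = (λx.s)
c1   φ                            ⟹ Cond φ t s = t
c2   ¬φ                           ⟹ Cond φ t s = s
c3   φ:Prop; [φ] t = t′           ⟹ Cond φ t s = Cond φ t′ s
c4   φ:Prop; [¬φ] s = s′          ⟹ Cond φ t s = Cond φ t s′
c5   φ:Prop                       ⟹ Cond φ t t = t
eb   φ ⊃ ψ; ψ ⊃ φ                 ⟹ φ = ψ
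ef   α:Type; β:Type  ⟹ ∀f,g:α→β. (∀x:α. fx =_β gx) ⊃ f =_{α→β} g
```

Finally, a constructor of ι applied to arguments of the right types has type ι. The induction rule for ι concludes ∀x:ι. tx, for an *arbitrary* term t. It has one premise t(cᵢx₁…xₙ) for each constructor, under the typings of the xₗ and the hypotheses txₗ for the recursive arguments.

**Definition 2.2.** The system I_d adds the constants Π, Σ, W, pair, fst and snd. We write ⟨s,t⟩ for pair s t. The new axioms are

  fst⟨s,t⟩ = s,  snd⟨s,t⟩ = t,  Cond φ t t = t,

so c5 loses its premise. The new rules are as follows, where F is Π, Σ or W.

```
Ft   α:Type; [x:α] βx:Type                  ⟹ Fαβ : Type
Πi   α:Type; [x:α] tx : βx                  ⟹ t : Παβ
Πe   t : Παβ; s:α                           ⟹ ts : βs
Σi   Σαβ:Type; s:α; t:βs                    ⟹ ⟨s,t⟩ : Σαβ
Σe   t : Σαβ   ⟹ fst t : α,  snd t : β(fst t),  t = ⟨fst t, snd t⟩
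Wi   Wαβ:Type; s:α; t : βs → Wαβ            ⟹ ⟨s,t⟩ : Wαβ
We   Wαβ:Type; [x:α, f : βx → Wαβ, ∀y:βx. t(fy)] t⟨x,f⟩
                                            ⟹ ∀w:Wαβ. tw
et   [x:α] βx:Type; s:α; s′:α; s =_α s′     ⟹ βs = βs′
```

The system I_d^k further adds *universes* U₁, …, U_k, so that I_d⁰ is I_d. Each Uⱼ is a type, and each of its members is a type. It contains Prop and every ι, and the rules →t, st, Ft hold with Uⱼ in place of Type. For j < k we have Uⱼ : Uⱼ₊₁, and t : Uⱼ yields t : Uⱼ₊₁.

The rule et says that families of types respect Leibniz equality. W-types are the standard means of representing strictly positive inductive types [1]. Note that Type is not itself a type, so one cannot quantify over it.

### 2.1 Representing Logic

Weakening and substitution are admissible, by induction on derivations. The following rules are derived in [5, Appendix A]:

- modus ponens;
- φ:Prop; [φ] ψ ⟹ φ ⊃ ψ;
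- φ:Prop; [φ] ψ:Prop ⟹ (φ⊃ψ):Prop.

With pi they give the cut rule.

By HOL we mean classical extensional simple type theory (E-CPREDω in [5]) with the choice schema ∀R. (∀x∃y. Rxy) ⊃ ∃f∀x. Rx(fx). A *sentence* is a closed formula without constants.

The translation ⌈−⌉ erases the types from λ-abstractions, sends the type of propositions to Prop, and treats base types as variables. The context Γ_φ contains b : Type and y_b : b for each base type b. We write I_d^k ⊢ φ when Γ_φ ⊢ ⌈φ⌉ is derivable in I_d^k.

**Lemma 2.3.** If HOL proves a sentence φ, then I_d ⊢ φ.

*Proof.* Without choice this is [5, Theorem 3.1]. For choice, take f to be λx. ε{y:τ | Rxy}. ∎

### 2.2 The Conditional

Problems 4 and 5 of [5] ask whether the premise φ:Prop may be removed from c3 and c4, or from c5. For c5 the answer is yes, by the consistency of I_d. For the other two rules it is no.

**Proposition 2.4.** Removing the premise φ:Prop from either c3 or c4 makes I_s inconsistent.

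*Proof.* For c3, use a fixed point combinator to obtain φ provably equal to Eq (Cond φ ⊤ ⊥) (Cond φ ⊥ ⊥). By c1 we have φ ⊢ ⊤ = ⊥. The unrestricted c3 then gives ⊢ φ. Hence ⊢ ⊤ = ⊥, and so ⊢ ⊥.

For c4, let ψ be provably equal to Eq (Cond (¬ψ) ⊥ ⊤) (Cond (¬ψ) ⊥ ⊥). From ¬¬ψ we get ψ:Prop by pi and ⊃t2, and then ψ by excluded middle. So ¬¬ψ ⊢ ⊤ = ⊥ by c2. The unrestricted c4 gives ⊢ ψ. Hence ⊢ ¬¬ψ, and again ⊢ ⊥. ∎

## 3 Conservativity and Consistency

A *full model* of HOL interprets base types by nonempty sets, propositions by two truth values, and function types by all functions. A sentence is *valid* if it holds in every full model.

We use two set theories. Both have extensionality, pairing, union, power set, infinity, foundation and choice.

- **ZFC₂** adds separation and collection for Σ₂ formulas of the Lévy hierarchy.
- **Z** adds Δ₀-separation, the existence of transitive closures, and the Mostowski collapse of well-founded extensional set relations.

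The theory Z is Mathias's MOST [15], and it is contained in ZFC₂. It proves that every set has a cardinal, and that the set H_κ of sets hereditarily smaller than κ exists for every cardinal κ. Let In_k say that there are at least k strongly inaccessible cardinals. Let Inf(b) be the sentence saying that the type b is Dedekind-infinite.

We need the following classical result.

**Fact 3.1.** If Z proves that a sentence ψ holds in every full model in which the base type b is infinite, then HOL proves Inf(b) ⊃ ψ.

Indeed, a Henkin model of HOL with an infinite type generates a well-pointed topos with natural numbers and choice [13]. Every such topos is equivalent to the category of sets of a model of Z [17, 20]. The fact then follows from Henkin's completeness theorem.

**Definition 3.2.** In Z, define relations <ₙ on infinite cardinals by recursion on n ∈ ω.

- μ <₀ ν if 2^μ ≤ ν.
- μ <ₙ₊₁ ν if there is a nonempty set C of cardinals between μ and ν such that, for every D ⊆ C with |D| ≤ μ, some κ ∈ C satisfies δ <ₙ κ for all δ ∈ D.

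Clearly μ′ ≤ μ <ₙ ν ≤ ν′ implies μ′ <ₙ ν′. By induction on n, μ <ₙ ν implies 2^μ ≤ ν.

**Theorem 3.3.** For every k ≥ 0 and every sentence φ, the following are equivalent.

1. I_d^k ⊢ φ.
2. ZFC₂ + In_k proves that φ is valid.
3. For some n, Z proves the following: if μ <ₙ ν and there are at least k inaccessible cardinals ≤ μ, then φ holds in every full model whose base sets have size at most μ.

**Corollary 3.4.**

(a) I_d^k is consistent if and only if ZFC₂ + In_k is.

(b) ZFC proves the consistency of I_d.

(c) If ZFC is consistent, it does not prove the consistency of I_d¹.

(d) The union of the systems I_d^k proves the same sentences of higher-order arithmetic as ZFC + {In_k : k ∈ ω}.

*Proof.* For (a), take φ to be ∀p.p.

For (b), the proof of (a) takes place in ZFC. The axioms of ZFC₂ have bounded complexity, so by reflection ZFC proves that they have a model.

For (c), ZFC₂ + In₁ proves that ZFC is consistent. So (a) and Gödel's second incompleteness theorem apply.

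For (d), ZFC₂ + In_{k+1} proves that H_λ is a model of ZFC + In_k when λ is the (k+1)-st inaccessible. Higher-order arithmetic is absolute for this model. The other inclusion holds because ZFC₂ is part of ZFC. ∎

The theory in (d) is the usual set-theoretic measure of classical type theories with universes, such as that of Lean [4, 21]. At that level, unrestricted recursion adds no theorem of higher-order arithmetic.

Without universes the situation is different. ZFC₂ proves that V_α exists for every ordinal α, which suffices for Borel determinacy [14]. So I_d proves Borel determinacy, although Zermelo set theory with choice does not [9].

We now outline the proof of Theorem 3.3.

For the lower bound, we define types by general recursion and only afterwards prove, by induction, that they are types. Iterating this n times gives cardinalities related by <ₙ. The iteration cannot be carried out for all n at once, because the induction hypothesis would have to quantify over Type.

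For the upper bound, we evaluate untyped terms using only information from H_κ. For a fixed κ this is a construction with sets, available in Z. It may fail to evaluate a type that is too large. So we call a term true if it evaluates to true for *some* κ.

The rules for quantifiers, dependent types and induction then require one principle: set-many truths are already visible at a single κ. If condition 3 fails, compactness gives a model of Z in which μ <_c ν for a nonstandard c. Between μ and ν we find an initial segment of the cardinals that satisfies this principle. That segment yields both a model of ZFC₂ and a model of I_d.

## 4 Types Defined by General Recursion

In this section we prove that condition 3 implies condition 1.

Let X and Y be types, or predicates on types. The statements |X| ≤ |Y| and, for fixed n, |X| <ₙ |Y| are expressed in HOL by letting subsets of Y represent the cardinals up to |Y|. Injectivity always refers to Leibniz equality.

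**Lemma 4.1.** If Z proves that ψ is valid, then I_d derives every instance of ⌈ψ⌉ in which the base types are replaced by inhabited types.

*Proof.* By Fact 3.1, HOL proves Inf(b) ⊃ ψ for a new base type b. Apply Lemma 2.3, substitution and cut, with Nat for b. The type Nat is infinite: the successor has a left inverse of type Nat → Nat, and the test for zero separates 0 from all successors. ∎

We use this lemma without mention for all cardinal arithmetic. When a type might be empty, we first distinguish cases on ∃x:α.⊤. The empty case will always be trivial.

**Lemma 4.2.** Suppose α is a type, βx is a type for x : α, and s : α. Then λy.⟨s,y⟩ is an injection from βs into Σαβ. Hence the term

  S ≡ λx z. ∃y:βx. z =_{Σαβ} ⟨x,y⟩

has type α → Σαβ → Prop, and |Ss| = |βs|.

*Proof.* Given p : βs → Prop, put q ≡ λz. (fst z =_α s) ⊃ p(snd z). Let z : Σαβ. Under the antecedent, et gives snd z : βs. Thus q has type Σαβ → Prop.

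For y : βs, the proposition q⟨s,y⟩ is equivalent to py. So if ⟨s,y⟩ and ⟨s,y′⟩ are Leibniz equal, then py implies py′. The predicate Ss is the image of this injection. ∎

We call S the *fibre predicate* of Σαβ. Put α + β ≡ Σ Prop (λb. Cond b α β). If α and β are types, then so is α + β, by cases on b. Both summands embed into it by Lemma 4.2.

**Theorem 4.3.** For every n there is a closed term Gₙ for which I_d derives the following. If α is a type, then so is Gₙα. If moreover α is infinite, then Gₙα is inhabited and |α| <ₙ |Gₙα|.

*Proof.* We use induction on n in the metatheory. Take G₀α ≡ α → Prop.

Given Gₙ and a type α, put Br ≡ λb.{x:α | b} and T ≡ W Prop Br. Then T is a type. Its elements are trees whose nodes are leaves or have α-many children. It is inhabited by ⟨⊥, λy.y⟩.

Define H by the recursion equation

  Hw = Gₙ(α + Σ (Br(fst w)) (λy. H(snd w y))),

and put Gₙ₊₁α ≡ Σ T H.

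Apply the rule We to the term λw. (Hw : Type). Assume b : Prop, f : Br b → T, and that H(fy) is a type for all y : Br b. Then

  γ ≡ α + Σ (Br b) (λy. H(fy))

is a type, and hence so is H⟨b,f⟩ = Gₙγ. Therefore Hw is a type for all w : T, and Gₙ₊₁α is a type.

Now let α be infinite, and let S be the fibre predicate of Σ T H. The type γ above embeds α and each H(fy). So it is infinite, and |γ| <ₙ |H⟨b,f⟩|. This has two consequences.

1. We have |α| ≤ |Sw| for all w : T. This follows by We. In particular Gₙ₊₁α is inhabited.
2. For each f : α → T there is w : T with |S(fy)| <ₙ |Sw| for all y : α. Take w ≡ ⟨⊤, λy.fy⟩.

These are statements of HOL about the types α, T, Gₙ₊₁α and the predicate S. By choice, they imply that {|Sw| : w ∈ T} witnesses |α| <ₙ₊₁ |Gₙ₊₁α|. ∎

**Lemma 4.4.** Let k ≥ 1 and C ≡ Σ U_k (λu.u). Then I_d^k derives that there are at least k inaccessible cardinals ≤ |C|.

*Proof.* Let S be the fibre predicate of C. It also has type Uⱼ → C → Prop for each j ≤ k. By Lemma 4.2 we derive the following, where u ranges over Uⱼ.

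- S Nat is infinite.
- For each u there is u′ : Uⱼ with 2^{|Su|} ≤ |Su′|. Take u → Prop.
- For each u and each g : C → Uⱼ there is u′ : Uⱼ with |S(gz)| ≤ |Su′| for all z satisfying Su. Take Σ u (λx. g⟨u,x⟩).
- If j < k, there is u′ : Uⱼ₊₁ with |Su| ≤ |Su′| for all u. Take Σ Uⱼ (λu.u).

These are statements of HOL. In Z, the first three imply that λⱼ = sup{|Su| : u ∈ Uⱼ} is an uncountable regular strong limit cardinal, and that the supremum is not attained. The fourth then gives λⱼ < λⱼ₊₁. All the λⱼ are at most |C|. ∎

*Proof that 3 implies 1.* Work in the context Γ_φ. Let α be the sum of Nat, the base types of φ and, if k ≥ 1, the type C. Then α is infinite, every base type embeds into it, and there are k inaccessibles ≤ |α|. Moreover |α| <ₙ |Gₙα| by Theorem 4.3.

Condition 3 says that Z proves the validity of the implication from these four statements to φ. So Lemma 4.1 gives ⌈φ⌉. ∎

## 5 Related Work

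### 5.1 Illative Systems

Barendregt, Bunder and Dekkers [2] found illative systems complete for first-order logic. Czajka proved consistency for higher-order systems [5, 6, 7]. The rules of I_d are in the spirit of the strongest system of [7], but we do not claim that the two systems coincide.

The model of [5] represents a typed function by a canonical constant c. It relies on a replacement property: truth is preserved when c is replaced by a term with the same behaviour on its domain. As stated there, this property fails for Eq. If c represents the identity on Nat, then Eq c c reduces to true. But Eq c (λx.x) does not, since c and λx.x are distinct normal forms.

We therefore use only the syntactic results of [5], and we replace canonical constants by annotated variables. Our construction also gives a consistency proof for I_s itself.

Several ingredients are borrowed. Mixing set-theoretic functions with untyped programs goes back at least to Howe's semantics of Nuprl [11]. We use his method for proving congruence [10]. Lemma B.5 uses a graph model in the manner of Engeler [8], with κ-continuity as in Berline and Grue [3].

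### 5.2 The Strength of Type Theories and Set Theories

Werner [21] relates universes to inaccessible cardinals. Rathjen [19] relates an impredicative type theory to Power Kripke–Platek set theory. Fragments of set theory such as ZFC₂ are studied by Mathias [15] and McKenzie [16].

Theorem 3.3 is analogous to Parsons' theorem on Σ₁-induction and primitive recursion. Rathjen [18] proved a version of that theorem for set functions. Lemma A.2 adapts the semi-regular cuts of Kirby and Paris [12] to cardinals.

## 6 Conclusion

Higher-order logic with dependent types, W-types and unrestricted recursion has exactly the higher-order consequences of the Σ₂ fragment of ZFC. Its consistency is therefore provable in ZFC. Each universe corresponds to one inaccessible cardinal.

The following questions remain open.

1. What is the exact strength of I_d without W-types? Our upper bound applies, but the lower bound uses We.
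2. Is the rule et needed for the lower bound?
3. Which set theory corresponds to the intuitionistic version of I_d without choice?

## Appendix A. Initial Segments of the Cardinals

In this appendix we prove that conditions 2 and 3 of Theorem 3.3 are equivalent.

**Lemma A.1.** For each n, ZFC₂ proves that for every infinite μ there is ν with μ <ₙ ν.

*Proof.* We use induction on n in the metatheory. The case n = 0 is the power set axiom.

Whether μ <ₙ ν holds can be checked in any transitive set containing a fixed finite iterate of the power set of ν. So the least such ν is a Σ₂-definable function g(μ), which is total by the induction hypothesis.

Σ₂-separation and Σ₂-collection justify Σ₂-recursion along ordinals. Put μ₀ = μ, and μ_ξ = g(sup_{η<ξ} μ_η) for 0 < ξ < μ⁺. Since μ⁺ is regular, the set C of all the μ_ξ witnesses μ <ₙ₊₁ sup C. ∎

Hence condition 3 implies condition 2.

**From now on, assume that condition 3 fails for φ and k.** By compactness there is a countable model 𝔐 of Z containing:

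- cardinals μ <_c ν, with c a nonstandard natural number;
- inaccessible cardinals λ₁ < … < λ_k ≤ μ;
- a full model 𝔄 in which φ is false, whose base sets are cardinals ≤ μ.

All sets and cardinals below are those of 𝔐. The exceptions are I, 𝔑 and the notions defined from them.

**Lemma A.2.** There is a downward closed collection I of cardinals such that:

(a) μ ∈ I, ν ∉ I, and κ ∈ I implies 2^κ ∈ I;

(b) if f ∈ 𝔐 is a function from some κ ∈ I to cardinals, then those values of f that lie in I have an upper bound in I.

*Proof.* Enumerate externally as f₀, f₁, … the functions of 𝔐 from a cardinal to cardinals, each infinitely often. We construct nested intervals with μᵢ <_{c−i} νᵢ, starting from μ and ν.

Let C witness μᵢ <_{c−i} νᵢ. Let f be fᵢ if its domain is at most μᵢ, and the empty function otherwise. Let D contain min C and, for each x, the least element of C above f(x), when there is one. Then |D| ≤ μᵢ.

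Choose μᵢ₊₁ ∈ C with δ <_{c−i−1} μᵢ₊₁ for all δ ∈ D. Then choose νᵢ₊₁ ∈ C with μᵢ₊₁ <_{c−i−1} νᵢ₊₁. We have 2^{μᵢ} ≤ μᵢ₊₁. Each value of f is either below μᵢ₊₁ or at least νᵢ₊₁.

Let I consist of the cardinals that are at most some μᵢ. No νᵢ lies in I, so (a) and (b) follow. ∎

A *level* is a regular uncountable cardinal ≤ ν. By (a), the levels in I are cofinal in I. Let 𝔑 be the union of the sets H_κ for κ ∈ I. It is transitive, and it is closed under subsets and power sets. It contains H_κ as an element for each κ ∈ I.

**Lemma A.3 (Bounding).** Let X ∈ 𝔑, and let (S_κ) be an increasing family in 𝔐, indexed by levels. Then there is a level δ ∈ I such that X ∩ S_κ ⊆ S_δ for all levels κ ∈ I.

*Proof.* Send x ∈ X to the least κ with x ∈ S_κ, or to ν if there is none. Apply Lemma A.2(b). ∎

**Lemma A.4.** 𝔑 is a model of ZFC₂ + In_k in which φ is not valid.

*Proof.* The closure properties of 𝔑 give all axioms except the two schemata. They also show that the λⱼ remain inaccessible, and that 𝔄 remains a full model refuting φ.

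For levels κ ≤ κ′, the set H_κ is Σ₁-elementary in H_κ′, by the Löwenheim–Skolem theorem and the Mostowski collapse. So a Σ₂ formula ψ(x) that is true in H_κ remains true at higher levels and in 𝔑, with the same witness. Conversely, if it is true in 𝔑, then it is true in H_κ for some level κ ∈ I.

Given X ∈ 𝔑, apply Bounding to the sets S_κ = {x ∈ H_κ : H_κ ⊨ ψ(x)}, taken empty until H_κ contains the parameters. We obtain δ ∈ I such that, for x ∈ X, the formula ψ(x) holds in 𝔑 if and only if it holds in H_δ. This gives separation. It also gives collection, with H_δ as the collecting set. ∎

So condition 2 fails. It remains to show that condition 1 fails.

## Appendix B. Evaluation

This appendix takes place inside 𝔐. Fix a choice function χ on the nonempty members of H_ν.

### B.1 Tokens and Semantic Types

The *constructors* are:

- **t** and ⊥, of arity 0;
- pair, of arity 2;
- the constructors of the basic inductive types;
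- a constructor ⌜x⌝ of arity 0 for every set x.

A constructor c of arity n has destructors d₁^c, …, dₙ^c. Those of pair are fst and snd.

**Definition B.1.** The following notions are defined together by recursion on rank.

- A *token* is a sequence e₁·…·eₙ·c with n ≥ 0, where c is a constructor and each eᵢ is a destructor or a clique.
- The *sort* of a constructor c, and of its destructors, is c. All cliques have one further sort.
- Two entries *match* if they are the same destructor, or are cliques whose union is a clique.
- Two tokens *conflict* if, for some i, their entries before position i match and their i-th entries have different sorts.
- A *clique* is a set of tokens no two of which conflict. Two cliques are *compatible* if their union is a clique.

A token describes an experiment on a term. We apply the term to arguments described by the cliques, and take components as indicated by the destructors. We then observe the constructor c.

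For a clique b, write e·b = {e·τ : τ ∈ b}. Put

  c(a₁,…,aₙ) = {c} ∪ d₁^c·a₁ ∪ … ∪ dₙ^c·aₙ.

A *semantic type* is a set 𝒜 of pairwise incompatible cliques. For a function f from 𝒜 to cliques, put gr f = ⋃_{a∈𝒜} a·f(a). This is a clique. If f(a) and g(a) are incompatible for some a, then so are gr f and gr g.

The rule →i allows Type to occur to the right of an arrow. We therefore need a slightly wider notion. *Classifiers* K and their extensions ‖K‖ are defined by recursion.

- A semantic type 𝒜 is a classifier, with ‖𝒜‖ = 𝒜.
- Type is a classifier. Its extension consists of the cliques {⌜𝒜⌝} for semantic types 𝒜.
- If 𝒜 is a semantic type and (K_a)_{a∈𝒜} are classifiers, then Π(𝒜,K) is a classifier. Its extension consists of all gr f with f(a) ∈ ‖K_a‖ for every a. When all K_a are semantic types, we identify Π(𝒜,K) with this extension, which is a semantic type.

Distinct members of an extension are incompatible.

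For a family of semantic types (ℬ_a)_{a∈𝒜}, let Σ(𝒜,ℬ) = {pair(a,b) : a ∈ 𝒜, b ∈ ℬ_a}. Let W(𝒜,ℬ) be the least set 𝒲 that contains pair(a, gr f) for all a ∈ 𝒜 and all f : ℬ_a → 𝒲. For a basic inductive type ι, let 𝒜_ι be the least set closed under the operations cᵢ(a₁,…,aₙ) on arguments of the prescribed types.

These are semantic types, by induction in the last two cases. If 𝒜 and the family ℬ lie in H_δ, with δ regular and uncountable, then Π(𝒜,ℬ), Σ(𝒜,ℬ) and W(𝒜,ℬ) are subsets of H_δ.

The following constants are given by *tables*, which are sets of tokens. Here 𝒜 ranges over semantic types, and a ranges over 𝒜 inside set braces.

```
∨        {t}·∅·t,   ∅·{t}·t,   {⊥}·{⊥}·⊥
test of c   {c}·t,   {c′}·⊥  for c′ ≠ c
Is       b·{⌜K⌝}·t                      for b ∈ ‖K‖
∀        {⌜𝒜⌝}·{a·t}·t
         {⌜𝒜⌝}·{b·⊥}·⊥                  for one b compatible with a member of 𝒜
Subtype  {⌜𝒜⌝}·{a·v_a}·⌜{a : v_a = t}⌝  for v_a ∈ {t, ⊥}
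F        {⌜𝒜⌝}·{a·⌜K_a⌝}·⌜F(𝒜,K)⌝       for F = Π, Σ, W
ε        {⌜𝒜⌝}·τ                        for τ ∈ χ(𝒜)
```

For Σ and W the K_a must be semantic types.

Each table is a clique. For Subtype and F, matching arguments determine the result. For ∀, the tokens a·**t** and b·⊥ conflict when a and b are compatible. The other cases are immediate.

### B.2 The Evaluation Relation

Fix a level κ. For the rest of this appendix, all tokens, annotations and terms lie in H_κ, and the tables are restricted to H_κ. Every induction below has bounded quantifiers, and so is available in Z.

For each clique a ∈ H_κ we have countably many variables *annotated* with a. The table of such a variable is a. Variables annotated with ∅ are *ordinary*, and only these may be bound. *Semantic terms* are λ-terms over these variables, the constructors, the destructors, the tabled constants, Cond and Eq.

A *stack* E is a finite list of frames, each of the form □P or d□ with d a destructor. We write E[M] for the result of applying the frames to M in order. A term has at most one decomposition E[h] in which h is a variable, an abstraction, or a constant other than a destructor.

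A *generic stack* for e₁·…·eₙ·c has n frames. The i-th frame is eᵢ□ if eᵢ is a destructor. Otherwise it is □p, where p is any variable annotated with eᵢ.

**Definition B.2.** We define M ⇓ c and M ∼ N together, as the least relations closed under the rules below. We write M ⊩ τ, and say that M *forces* τ, if G[M] ⇓ c for every generic stack G for τ, where c is the last entry of τ. We write M ⊩ a if M forces every token in a.

- **(con)** cM₁…Mₙ ⇓ c, where n is the arity of c.
- **(β)** E[(λx.M)N] ⇓ c if E[M[x/N]] ⇓ c.
- **(des)** E[dₗ^c(cM₁…Mₙ)] ⇓ c′ if E[Mₗ] ⇓ c′.
- **(cond)** E[Cond P M N] ⇓ c in each of three cases: P ⇓ **t** and E[M] ⇓ c; or P ⇓ ⊥ and E[N] ⇓ c; or E[M] ⇓ c and E[N] ⇓ c.
- **(tab)** E[h] ⇓ c if the table of h contains e₁·…·eₙ·c and E has n frames, the i-th being eᵢ□ for a destructor eᵢ, or □Pᵢ with Pᵢ ⊩ eᵢ.
- **(eq)** Eq M N ⇓ **t** if M ∼ N.
- **(wit)** ∀AB ⇓ ⊥ if A ⇓ ⌜𝒜⌝ for a semantic type 𝒜, and BN ⇓ ⊥ for some N that forces a member of 𝒜.

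The relation ∼ is an equivalence, compatible with application and abstraction. It contains the pairs

  (λx.M)N ∼ M[x/N],  dₗ^c(cM₁…Mₙ) ∼ Mₗ,

  Cond **t** M N ∼ M,  Cond ⊥ M N ∼ N,  Cond P M M ∼ M,

and it satisfies

- **(val)** M ∼ c(d₁^c M)…(dₙ^c M) if M ⇓ c.

Both relations increase with κ. By (tab) and induction on rank, every variable forces its annotation. Consequently, if the table of h contains a₁·…·aₘ·τ and Mᵢ ⊩ aᵢ for each i, then hM₁…Mₘ ⊩ τ.

A finite substitution θ is *admissible* if θ(p) forces the annotation of p, for each p in its domain. Every substitution for ordinary variables is admissible.

**Lemma B.3 (Substitution).** Admissible substitutions preserve ⇓, ⊩ and ∼.

*Proof.* Say that θ *renames* p if θ(p) is a variable with the same annotation. The *degree* of θ is the least ordinal above the ranks of the annotations of the variables it does not rename. We use induction on the degree, with a side induction on Definition B.2.

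First consider a premise P ⊩ τ, and let G be a generic stack for τ. Choose another generic stack G′ with distinct fresh variables. Extend θ to rename these to the variables of G, which does not change the degree. The side induction hypothesis for G′[P] ⇓ c gives G[Pθ] ⇓ c. Hence Pθ ⊩ τ. The same argument shows that preservation of ⊩ follows from preservation of ⇓.

After renaming bound variables, every rule now commutes with θ, with one exception. This is (tab) with a head variable p that θ does not rename. Let p have annotation a, let e₁·…·eₙ·c ∈ a be the token used, and put N = θ(p).

Since N ⊩ a, we have G[N] ⇓ c for a generic stack G with distinct variables qᵢ not occurring in N. We have just shown that Pᵢθ ⊩ eᵢ. So the substitution qᵢ ↦ Pᵢθ is admissible. Its degree is smaller, because each eᵢ has lower rank than a. The main induction hypothesis gives (Eθ)[N] ⇓ c, as required. ∎

### B.3 Coherence

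To show that evaluation is deterministic, we compare it with a graph model in which Eq is always true.

For sets of tokens X, Y ⊆ H_κ and a destructor d, put

  X∗Y = {τ : a·τ ∈ X for some a ⊆ Y},  X∗d = {τ : d·τ ∈ X}.

These operations are monotone and take cliques to cliques. Define a° and ⊨ by recursion on the rank of tokens, with d° = d for a destructor d.

- X ⊨ e₁·…·eₙ·c if c ∈ X∗e₁°∗…∗eₙ°. We write X ⊨ a if X ⊨ τ for all τ ∈ a.
- a° consists of the tokens obtained from a token of a by replacing each clique entry e by a clique e′ ∈ H_κ with e′ ⊨ e.

Each statement X ⊨ τ is witnessed by a single token of X. So if X ⊨ a and a ∈ H_κ, then Y ⊨ a for some Y ⊆ X with Y ∈ H_κ.

**Lemma B.4.** Let a and X be cliques.

(i) a° is a clique.

(ii) If X ⊨ τ and X ⊨ τ′, then τ and τ′ do not conflict.

(iii) a ⊆ a° and a ⊨ a.

*Proof.* We use simultaneous induction on the ranks of the tokens involved.

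For (i), suppose two tokens of a° conflict at position i. At each earlier clique position, the union of their entries is a clique that satisfies both original entries. By (ii), the original entries match. So the original tokens of a conflict, which is impossible.

For (ii), suppose τ and τ′ conflict at position i, and take witnesses for them in X. At an earlier clique position, where τ and τ′ have entries e and e′, the entries of the witnesses are contained in (e ∪ e′)°. This is a clique by (i). So the witnesses conflict, which is impossible.

For (iii), the first claim follows from e ⊨ e for the clique entries e of tokens in a. The second follows from e ⊆ e°. ∎

**Lemma B.5 (Coherence).** No term forces two conflicting tokens. Moreover, if M ⇓ c and E[M] ⇓ c′ with E nonempty, then the first frame of E is a destructor of c.

*Proof.* Let ρ assign cliques to the ordinary variables. Put

  ⟦x⟧ρ = ρ(x),  ⟦MN⟧ρ = ⟦M⟧ρ ∗ ⟦N⟧ρ,  ⟦λx.M⟧ρ = {a·τ : τ ∈ ⟦M⟧ρ[x:=a]}.

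Any other variable, or tabled constant, with table T denotes T°. The remaining constants denote the sets of tokens of the following forms.

```
c      ∅·…·∅·c    and    ∅·…·{τ}·…·∅·dₗ^c·τ  ({τ} in position l)
d      {d·τ}·τ
Eq     ∅·∅·t
Cond   {t}·{τ}·∅·τ,    {⊥}·∅·{τ}·τ,    ∅·{τ₁}·{τ₂}·(τ₁ ⊔ τ₂)
```

Here τ₁ ⊔ τ₂ is defined when the two tokens have the same length, matching entries and the same final constructor. It is obtained by taking unions of corresponding cliques. A token that conflicts with τ₁ ⊔ τ₂ conflicts with both τ₁ and τ₂. It follows that the denotation of Cond is a clique. The other constants denote cliques by inspection.

Induction on terms shows that ⟦M⟧ρ is a clique and is monotone in ρ. Since κ is regular, it also shows that each token of ⟦M⟧ρ depends on fewer than κ tokens of ρ. Hence ⟦(λx.M)N⟧ρ = ⟦M[x/N]⟧ρ. Write ⟦M⟧ for the value when ρ is constantly ∅. Note that ⟦dM⟧ = ⟦M⟧∗d.

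We show by induction that M ⇓ c implies c ∈ ⟦M⟧. For a premise P ⊩ τ, the induction hypothesis gives ⟦P⟧ ⊨ τ. The rules (con), (β), (des), (eq) and the first two cases of (cond) are immediate. Three cases remain.

- In the third case of (cond), take witnesses τ₁ ∈ ⟦M⟧ and τ₂ ∈ ⟦N⟧ for the two premises. Then τ₁ ⊔ τ₂ is a witness for the conclusion.
- For (tab), choose Yᵢ ⊆ ⟦Pᵢ⟧ in H_κ with Yᵢ ⊨ eᵢ. Replacing each clique eᵢ by Yᵢ gives the required token of ⟦h⟧.
- For (wit), let N force a ∈ 𝒜. There is b ⊆ ⟦N⟧ with b·⊥ ∈ ⟦B⟧. By Lemma B.4(iii), ⟦N⟧ ⊨ b and ⟦B⟧ ⊨ b·⊥. Also ⟦N⟧ ⊨ a, so a and b are compatible by Lemma B.4(ii). The second line of the table of ∀ now applies.

The first claim of the lemma follows from Lemma B.4(ii). For the second, the clique ⟦M⟧ contains c and a token whose first entry has the sort of the first frame of E. These two sorts must agree. ∎

### B.4 Conversion

**Lemma B.6 (Conversion).** If M ∼ N and M ⊩ τ, then N ⊩ τ.

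*Proof.* Write M ≲ N if M ∼ N and E[Mσ] ⇓ c implies E[Nσ] ⇓ c, for all stacks E, all constructors c and all substitutions σ for ordinary variables. This is a preorder, preserved by such substitutions and by stacks. It suffices to show that ∼ is contained in ≲.

*The generating pairs of ∼ are related by ≲ in both directions.* They are closed under σ, by Lemma B.3 in the case of (val). For the five unconditional pairs, the claim follows from the rules (β), (des), (cond) and the uniqueness of decompositions.

For (val), both sides evaluate to c. By Lemma B.5 we need only consider the empty stack and stacks that begin with some dₗ^c□. On the empty stack both sides evaluate only to c. On the other stacks they agree by (des).

*The relation ≲ is compatible with the term formers.* We follow Howe [10]. Let ≼ be the least relation that:

- relates each variable and constant to itself;
- is compatible with application and abstraction;
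- satisfies M ≼ N′ whenever M ≼ N and N ≲ N′.

It is reflexive, contains ≲ and is contained in ∼. By induction on its definition, M ≼ N and P ≼ Q imply M[x/P] ≼ N[x/Q] for ordinary x, and ≼ is preserved by every σ.

Suppose E[h] ≼ N, with h a variable, a constant or an abstraction. We claim that E′[h′] ≲ N for some E′ and h′ such that:

- E′ has the same frames as E, up to replacing each argument P by some P′ with P ≼ P′;
- h′ is h, or h is λx.P and h′ is λx.P′ with P ≼ P′.

This follows by induction on the length of E, since ≲ is transitive and is preserved by stacks. For a frame d□, we also use that d ≼ Q implies d ≲ Q, and hence dR ≲ QR.

Now we show that M ⇓ c and M ≼ N imply N ⇓ c, by induction on M ⇓ c. Write M as E[h] according to the last rule, and take E′[h′] as above. Each evaluation premise of that rule is related by ≼ to the corresponding premise for E′[h′]. For (β) this uses substitutivity, and for (wit) we keep the same witness. A premise of (eq) transfers because ≼ is contained in ∼. So E′[h′] ⇓ c, and hence N ⇓ c.

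If M ≼ N, then E[Mσ] ≼ E[Nσ] for all E and σ. So the preceding paragraph shows that ≼ is contained in ≲. The two relations therefore coincide, and ≲ is compatible.

Thus the symmetric part of ≲ is a congruence containing the generating pairs of ∼. So it contains ∼. ∎

## Appendix C. Model Construction

We now take all semantic terms in 𝔑. From here on, ⇓, ⊩ and ∼ mean that the relation holds *at some level in I*. The relations for the various levels form increasing families in 𝔐, so Bounding applies to them. In particular, a term that forces each token of a clique a ∈ 𝔑 forces a.

We use the following terminology.

- M is *true* if M ⇓ **t**, and *false* if M ⇓ ⊥.
- A *names* the classifier K if A ⇓ ⌜K⌝.
- A *is a type* if it names a semantic type.
- M ∈ A means that Is M A is true.

We read the terms of I_d^k as semantic terms. The constants Type, Prop, ι and Uⱼ are read as ⌜K⌝, where K is respectively

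  Type,  {{**t**},{⊥}},  𝒜_ι,  {{⌜𝒜⌝} : 𝒜 ∈ H_{λⱼ} is a semantic type}.

The constant Fun is read as λαβ. Πα(λx.β).

**Lemma C.1.**

(a) No term is both true and false. A term names at most one classifier, and forces at most one member of any extension.

(b) Convertible terms force the same tokens.

(c) M ⊩ a·τ if and only if MN ⊩ τ for all N ⊩ a. It suffices to check this for one variable N annotated with a and not occurring in M.

(d) M ⊩ c(a₁,…,aₙ) if and only if M ∼ cN₁…Nₙ for some terms with Nₗ ⊩ aₗ.

*Proof.* Any finite number of hypotheses hold at a common level in I. So (a), (b) and (c) follow from Lemmas B.5, B.6 and B.3 respectively. For (d), use (val) in one direction, and (con), (des) and (b) in the other. ∎

**Lemma C.2.**

1. Eq M N is true if and only if M ∼ N. The term M ∨ N is true if and only if M or N is true. It is false if and only if both are false.
2. M ∈ A if and only if A names some K and M forces a member of ‖K‖. In particular, A ∈ Type if and only if A is a type, and M ∈ Prop if and only if M is true or false.
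3. ∀AB is true if and only if A is a type and BN is true for all N ∈ A. It is false if and only if A is a type and BN is false for some N ∈ A.
4. Subtype A B names a classifier if and only if A is a type and BN ∈ Prop for all N ∈ A. It is then a type, and its members are the N ∈ A for which BN is true.
5. M ∈ ΠAB if and only if A is a type and MN ∈ BN for all N ∈ A.
6. For F = Π, Σ, W, the term FAB is a type if A is a type and BN is a type for all N ∈ A. For Σ and W, it names no classifier otherwise.
7. Suppose ΣAB is a type. Its members are the terms convertible to some ⟨N,N′⟩ with N ∈ A and N′ ∈ BN. The same holds for WAB, with N′ ∈ BN → WAB.

*Proof.* Items 1 and 2 are read off from (eq) and the tables. In items 3–6, the necessity of the stated conditions follows by inspecting the last rule and applying Lemma C.1. If ∀AB is false by (tab), using a clique b compatible with a ∈ 𝒜, then a variable annotated with a ∪ b is a counterexample. The sufficiency of a counterexample is the rule (wit).

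The remaining sufficiency claims all use one argument, which we give for item 5. Suppose A names 𝒜, and MN ∈ BN for all N ∈ A. For a ∈ 𝒜, take a fresh variable p annotated with a. Then p ∈ A. So Bp names some K_a, and Mp forces some f(a) ∈ ‖K_a‖. By Lemma C.1, both are unique, and

  B ⊩ a·⌜K_a⌝,  M ⊩ a·f(a).

Let S_κ be the set of those a ∈ 𝒜 for which such K_a and f(a) exist at level κ. By Bounding, one level δ ∈ I works for all a. So a ↦ K_a and f are functions in 𝔐 with values in H_δ, and hence they lie in 𝔑. Then Π(𝒜,K) and gr f lie in 𝔑 too. At a sufficiently large level in I, the table of Π shows that ΠAB names Π(𝒜,K), and M forces gr f. Thus M ∈ ΠAB.

For items 3, 4 and 6, collect in the same way the truth values, or the semantic types, of the terms Bp. The resulting semantic type lies in 𝔑, because 𝔑 contains every subset of H_δ for δ ∈ I.

The description of the members in item 4 follows from Lemma C.1(c). Item 7 follows from Lemma C.1(c), (d) and the definitions of Σ(𝒜,ℬ) and W(𝒜,ℬ). ∎

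Items 3 and 4 give the meaning of the defined connectives.

- M ⊃ N is true if and only if M is false or both are true. It is false if and only if M is true and N is false.
- Negation exchanges truth and falsity.
- M ∧ N is true if and only if both are true.
- ∃x:A.M is true if and only if A is a type and M[x/N] is true for some N ∈ A.

Suppose A names a semantic type 𝒜 and M, N ∈ A. If M and N force the same member of 𝒜, then every P ∈ A → Prop gives them the same truth value. So M =_A N is true. Otherwise a variable annotated with the graph of a suitable characteristic function separates them, and M =_A N is false.

Call Γ ⊢ ψ *sound* if every substitution of semantic terms that makes all of Γ true also makes ψ true.

**Theorem C.3.** Every judgement derivable in I_d^k is sound.

*Proof.* We use induction on the derivation, outside 𝔐.

*Logic and types.* The axioms and rules for the connectives, the quantifiers, Prop, subtypes, →, Π and Σ, and the rules Wt and Wi, follow from Lemma C.2 and the remarks after it. For εi, the term α names a nonempty 𝒜, and εα forces χ(𝒜).

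*Equality.* The equality axioms and rules hold by the definition of ∼ and Lemma C.1(b). For ξ, substitute a fresh ordinary variable for x.

*The conditional.* By (val), a true term is convertible to **t** and a false term to ⊥. This gives c1 and c2, and also c3 and c4 by cases on φ. The unrestricted c5 is a generating pair of ∼.

*Extensionality.* In eb, the two terms are both true or both false, and hence convertible. In ef, let f and g force gr f′ and gr g′. The antecedent is true or false. If it is true, then f′ = g′, so f and g are Leibniz equal. In et, the terms s and s′ force the same a. For a fresh variable p annotated with a, the term βp names some ℬ. Then βs and βs′ both name ℬ, so they are convertible by (val).

*Induction.* For We, let Wαβ name 𝒲 = W(𝒜,ℬ), and let

  X = {w ∈ 𝒲 : t ⊩ w·**t**}.

By Bounding, X is a set of 𝔐. It therefore suffices to show that X is closed under the operation that generates 𝒲.

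Let w = pair(a, gr f), where all values of f lie in X, and let M ⊩ w. By Lemma C.1(d), M ∼ ⟨N,N′⟩ with N ⊩ a and N′ ⊩ gr f. Then N ∈ α and N′ ∈ βN → Wαβ. Moreover ∀y:βN. t(N′y) is true, because the values of f lie in X.

The premise of We now shows that t⟨N,N′⟩ is true, and hence so is tM. Thus w ∈ X. It follows that X = 𝒲, and so ∀w:Wαβ. tw is true.

The induction rules for basic inductive types are treated in the same way, with 𝒜_ι in place of 𝒲. Their other rules and axioms follow from Lemma C.1(d), the definition of ∼ and the tables of the tests.

*Universes.* We have A ∈ Uⱼ if and only if A names a semantic type in H_{λⱼ}. Since λⱼ is inaccessible, these semantic types are closed under subsets, and under Π, Σ and W for families of them. They include the types named by Prop and by each ι. For j < k, the type named by Uⱼ lies in H_{λⱼ₊₁}. ∎

**Proof of Theorem 3.3.** Section 4 shows that 3 implies 1. Appendix A shows that 2 and 3 are equivalent. It remains to show that, under our standing assumption that 3 fails, Γ_φ ⊢ ⌈φ⌉ is not derivable.

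Assign a clique a_v to each element v of each type of the full model 𝔄.

- The two truth values receive {**t**} and {⊥}.
- An element v of a base set receives {⌜v⌝}.
- A function v receives ⋃_u a_u·a_{v(u)}.

For each simple type τ, these cliques form a semantic type 𝒜_τ ∈ 𝔑, in bijection with the domain of τ in 𝔄. Substitute ⌜𝒜_b⌝ for each base type b, and a member of ⌜𝒜_b⌝ for y_b. Then Γ_φ is true. Since 𝔄 is full, ⌈τ⌉ names 𝒜_τ for every τ.

Let t be a term of HOL, and fix a valuation of its free variables in 𝔄. Substitute for each variable a term that forces the clique of its value. Then ⌈t⌉ forces the clique of the value of t. This follows by induction on t. Lemma C.1(b) and (c) handle abstraction and application, and Lemma C.2 handles ⊃ and ∀.

Since φ fails in 𝔄, the term ⌈φ⌉ is false under this substitution. By Lemma C.1(a) it is not true. So Γ_φ ⊢ ⌈φ⌉ is not sound, and by Theorem C.3 it is not derivable. ∎
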